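\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2mm}{-2mm}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par}

\title{Small differential modules and the rank conjecture in dimensions five, six and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

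\section{Introduction}

\subsection{About the problem}

\subsubsection{}

Given a commutative ring $R$, a differential module over $R$ is an $R$-module $F$ together with an endomorphism $D$ such that $D^2=0$. No grading is assumed. Its homology is $H(F):=\ker D/\im D$. A finite free flag of $F$ is a filtration
$$0=F_0\subset F_1\subset\dots\subset F_l=F$$
such that $D(F_i)\subset F_{i-1}$ and each $F_i/F_{i-1}$ is free of finite rank. Thus $F$ has such a flag if and only if it has a finite basis in which $D$ is strictly triangular. Every finite free complex gives an example, by taking the sum of its terms.

\subsubsection{}

The Koszul complex on a system of parameters of a $d$-dimensional local ring has rank $2^d$. Avramov, Buchweitz and Iyengar proposed the following statement \cite[Conjecture 5.3]{ABI}. It extends both the total rank conjecture for free resolutions and the algebraic form of Carlsson's conjecture on free actions of $(\Z/2)^d$, see \cite{Carlsson}.

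\begin{conj}\label{conj}
Let $R$ be a noetherian local ring of dimension $d$, and let $F$ be a differential $R$-module with a finite free flag. If $H(F)$ is non-zero and of finite length, then $\rank F\ge 2^d$.
\end{conj}

\subsubsection{}\label{known}

For regular rings the conjecture holds if $d\le 3$, by \cite{ABI}. VandeBogert recently proved it for regular rings of characteristic $2$ in every dimension \cite{VdB}. On the other hand, Iyengar and Walker \cite{IW} found counterexamples for $d\ge 8$ whenever the residue characteristic is different from $2$. Their examples are complexes. For $d=2n$ and in characteristic zero they have rank $\binom{2n+2}{n+1}$. This number is $20$ for $d=4$ and $70$ for $d=6$, and it first drops below $2^d$ at $d=8$.

Two questions remain. The first is whether the conjecture holds for $4\le d\le 7$. The second concerns the true rate of growth: for which $b>1$ does every finite free complex with non-zero homology of finite length have rank at least $b^d$? The example of \cite{IW} with $d=22$ shows that $b<1.9605$. To our knowledge this is the best restriction in the literature.

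\subsubsection{}

In this note we answer the first question for $d=5,6,7$, where the conjecture turns out to be false. We also show that $b<1.933$ in the second question.

\subsection{Statement of the main results}

\subsubsection{}

\begin{theorem}\label{main}
Let $R$ be a noetherian local ring of dimension $d\ge 5$ in which $2$ is invertible. There is a differential $R$-module $F$ with a finite free flag such that $H(F)$ is non-zero and of finite length, and
$$\rank F=\frac{15}{16}\,2^d\ .$$
If $d\ge 7$, then there is also one of rank $\frac78\,2^d$. If $R$ is Cohen--Macaulay and $x_1,\dots,x_{d-1},t$ is a system of parameters, then in both cases one can arrange that
$$H(F)\cong R/(x_1,\dots,x_{d-1},t^2)\ .$$
\end{theorem}

In dimensions $5,6,7$ we get the ranks $30,60,112$ in place of $32,64,128$. Over a regular ring the homology can be taken to be cyclic of length two.

\subsubsection{}

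The examples are homogeneous. They therefore also apply to Carlsson's algebraic formulation of the problem, when it is read in characteristic different from $2$.

\begin{cor}\label{graded}
Let $k$ be a field of characteristic different from $2$, and let $S$ be the polynomial ring over $k$ in $d\ge5$ variables of degree $-1$. There is a graded free $S$-module of rank $\frac{15}{16}\,2^d$ with an $S$-linear differential of degree $-1$ whose homology is non-zero and finite-dimensional.
\end{cor}

\subsubsection{}

Our second result is about complexes in the usual sense. Put
$$c:=\left(\frac{3^{24}\,5^{75}}{2^{48}\,7^{49}}\right)^{1/28}=1.93298\dots\ .$$

\begin{theorem}\label{growth}
Let $R$ be a noetherian local ring of dimension $d\ge2$ which contains $\Q$. There is a finite free complex $F$ over $R$ with non-zero homology of finite length such that
$$\rank F\le c^{\,d}\exp\big(C\sqrt d\,\log d\big)\ ,$$
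where $C$ is an absolute constant. In particular, $\rank F<1.933^d$ if $d$ is large.
\end{theorem}

\begin{cor}\label{groups}
If the prime $p$ and the integer $r$ are sufficiently large, then there is a finite free complex over $\F_p[(\Z/p)^r]$ whose total homology is non-zero and of dimension less than $1.933^r$.
\end{cor}

\subsubsection{}

Let us say what is not achieved here. We do not decide Conjecture \ref{conj} for $d=4$. For regular rings containing a field, this case in characteristic different from $2$ is now the only one left. The differential in Theorem \ref{main} mixes even and odd terms, so the theorem says nothing about complexes in dimensions below $8$. Finally, Theorem \ref{growth} is only an upper bound. We do not determine the optimal base, and we prove no exponential lower bound for general complexes.

\subsection{Twisted differentials}

\subsubsection{}

The Koszul complex on $x_1,\dots,x_m$ is an exterior algebra whose differential is multiplication by the one-form $\xi=\sum_i x_ie_i$. One can twist this differential by terms of higher degree. If these terms have unit entries, then a contractible summand splits off and the rank drops. Deformations of free resolutions of this kind, and the resulting cancellations, are studied by Brown and Erman \cite{BE} and by Banks and VandeBogert \cite{BV}.

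The difficulty is that cancellation usually destroys the flag. For example, the matrix
$$\begin{pmatrix}xy&-x^2\\ y^2&-xy\end{pmatrix}$$
defines a differential module of rank two over $k[[x,y]]$ with homology $k$, and this module has no free flag (compare \cite{ABI}).

\subsubsection{}

The idea of producing cancellations with a symplectic form $\omega$ is due to Iyengar and Walker \cite{IW}, who take the mapping cone of the action of $\omega$ on the Koszul complex. A cone doubles the rank without increasing the dimension. This is why eight variables are needed before the loss is recovered.

We instead add $t\omega$ to the differential itself, with a sign which makes it anticommute with $\xi$. The resulting operator has square $t^2\omega^2$. Correcting this curvature again doubles the rank, but the doubling now also takes care of one more parameter, namely $t$. Hence a single cancellation gives a counterexample, and there is one as soon as $\omega^2\neq0$. The flag survives because the cancellation removes all the maps from the first half of the doubled module to the second. The details are in Section \ref{sec2}.

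\subsubsection{}

The complexes of \cite{IW} can be viewed as twisted Chevalley--Eilenberg complexes of Heisenberg algebras. In Section \ref{sec3} we replace these algebras by nilradicals of parabolic subalgebras with three large blocks. Their cohomology is given by Kostant's theorem \cite{Kostant}. We estimate it by an inequality for the logarithmic energy which compares three blocks with two. The constant $c$ is within $0.0012$ of the best that two-step nilpotent Lie algebras can give, see \ref{barrier}.

\section{The counterexample}\label{sec2}

\subsection{A curved Koszul complex}

\subsubsection{}

We will check finiteness of length by means of the following observation.

\begin{lem}\label{homotopy}
Let $(F,D)$ be a differential $R$-module and $y\in R$. Suppose that $Dh+hD=y+N$ for $R$-linear maps $h$ and $N$, where $N$ is nilpotent. Then a power of $y$ annihilates $H(F)$.
\end{lem}
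\proof
The map $Dh+hD$ commutes with $D$ and induces zero on homology. Hence $N$ commutes with $D$, and $y$ acts on $H(F)$ as the nilpotent operator induced by $-N$.
\hB

\subsubsection{}\label{setup}

In this section $R$ is a commutative ring in which $2$ is invertible. We fix $m\ge4$ and elements $x_1,\dots,x_m,t\in R$ which generate a proper ideal $J$. Let $E=\bigoplus_k E^k$ be the exterior algebra over $R$ on generators $e_1,\dots,e_m$. Let $g=2$, or let $g=3$ and $m\ge6$. We put
$$\xi:=\sum_{i=1}^m x_ie_i\ ,\qquad \omega:=\sum_{j=1}^g e_{2j-1}e_{2j}\ ,$$
and we use the same letters for the operators of left multiplication. Define $\mu,\nabla:E\to E$ by
$$\mu(u):=(-1)^k\,\omega u\quad\mbox{for } u\in E^k\ ,\qquad \nabla:=\xi+t\mu\ .$$
The element $\omega$ is central and even, and $\xi$ changes the parity. Therefore
$$\xi^2=0\ ,\qquad \xi\mu+\mu\xi=0\ ,\qquad \mu^2=\omega^2\ .$$
It follows that
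\begin{equation}\label{curv}
\nabla^2=t^2\omega^2\ ,\qquad \nabla\omega^2=\omega^2\nabla\ .
\end{equation}
Note also that $\nabla(E^k)\subset J\,E^{>k}$.

\subsubsection{}

On $M:=E\oplus E$ we define
\begin{equation}\label{defD}
D(a,b):=\big(\nabla a+t^2b\ ,\ -\omega^2a-\nabla b\big)\ .
\end{equation}

\begin{lem}\label{bigmod}
\begin{enumerate}
\item We have $D^2=0$.
\item A power of $J$ annihilates $H(M)$.
\item If $x_1,\dots,x_m,t^2$ is a regular sequence, then $H(M)\cong R/(x_1,\dots,x_m,t^2)$.
\end{enumerate}
\end{lem}
\proof
We calculate
$$D^2(a,b)=\big((\nabla^2-t^2\omega^2)a\ ,\ (\nabla\omega^2-\omega^2\nabla)a+(\nabla^2-t^2\omega^2)b\big)\ .$$
This vanishes by (\ref{curv}).

For the other assertions we use the auxiliary grading $M^k:=E^{k-1}\oplus E^k$, where $0\le k\le m+1$. Then $D=D_1+D_2+D_3$, where $D_j$ has degree $j$ and
$$D_1(a,b)=(\xi a+t^2b,-\xi b)\ ,\quad D_2(a,b)=(t\mu a,-t\mu b)\ ,\quad D_3(a,b)=(0,-\omega^2a)\ .$$
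The complex $(M,D_1)$ is the cohomological Koszul complex on $x_1,\dots,x_m,t^2$. Let $\iota_i$ be the contraction dual to $e_i$, and set
$$h_i(a,b):=(\iota_ia,-\iota_ib)\ ,\qquad h_0(a,b):=(0,a)\ .$$
These maps have degree $-1$. They satisfy $D_1h_i+h_iD_1=x_i$ for $1\le i\le m$, and $D_1h_0+h_0D_1=t^2$. If we replace $D_1$ by $D$, then the right-hand sides change by operators which raise the degree and are therefore nilpotent. The second assertion now follows from Lemma \ref{homotopy}.

Assume that the sequence is regular. Then $(M,D_1)$ is exact in degrees $\le m$. Let $u\in M$ have its lowest non-zero component $u_k$ in degree $k\le m$, and suppose that $D_1u_k=0$. Then $u_k=D_1v$ for some $v\in M^{k-1}$, and $u-Dv$ lies in $M^{>k}$. Repeating this step we see two things. First, every $D$-cycle is homologous to an element of $M^{m+1}$. Second, if $Du\in M^{m+1}$, then we can change $u$ by a boundary so that $u\in M^{\ge m}$, and then $Du=D_1u$. Since $D$ vanishes on $M^{m+1}$, we conclude that
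$$H(M)\cong M^{m+1}/D_1M^m\cong R/(x_1,\dots,x_m,t^2)\ .$$
\hB

\subsection{Cancellation and the flag}

\subsubsection{}

Let $K:=\ker(\omega^2:E\to E)$. We put $\rho:=2^{m-4}$ if $g=2$, and $\rho:=2^{m-3}$ if $g=3$.

\begin{lem}\label{split}
There are decompositions into graded free $R$-modules
$$E=K\oplus K'\ ,\qquad E=L\oplus \omega^2E\ ,$$
in which $K'$ and $\omega^2E$ have rank $\rho$.
\end{lem}
\proof
It suffices to treat the case $m=2g$, since we can then tensor with the exterior algebra on the remaining generators.

If $g=2$, then $\omega^2=2e_1e_2e_3e_4$. We take $K':=E^0$ and $L:=E^{\le3}$.

If $g=3$, then $\omega^2=2(e_1e_2e_3e_4+e_1e_2e_5e_6+e_3e_4e_5e_6)$. Let $K'$ be spanned by the eight elements $1,e_1,\dots,e_6,e_1e_2$. Their products with $\omega^2$ are, up to units, the element $\omega^2$, the six monomials of degree five, and $e_1\cdots e_6$. These products form a basis of $\omega^2E$. Hence $E=K\oplus K'$, and $K\cong E/K'$ is graded free. Let $L$ be spanned by all monomials of degree at most four other than $e_1e_2e_3e_4$. Then $L$ is a complement of $\omega^2E$.
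\hB

\subsubsection{}

Let $p:E\to K$ and $q:E\to L$ be the projections given by Lemma \ref{split}. Since $\omega^2:K'\to\omega^2E$ is an isomorphism, there is a unique map $s:E\to K'$ with $\omega^2s=1-q$. We consider the submodule
$$G:=(K'\oplus0)+D(K'\oplus 0)\subset M\ .$$
It is preserved by $D$. Let $F:=M/G$, with the induced differential $D_F$.

\begin{prop}\label{small}
\begin{enumerate}
\item The projection $M\to F$ induces an isomorphism in homology.
\item The module $F$ is free of rank $2^{m+1}-2\rho$ and has a finite free flag.
\item We have $D_F(F)\subset JF$ and $H(F)\neq0$.
\end{enumerate}
\end{prop}
\proof
For $a'\in K'$ we have $D(a',0)=(\nabla a',-\omega^2a')$, and the second component determines $a'$. So the sum defining $G$ is direct, and $D$ maps the first summand isomorphically onto the second. Thus $H(G)=0$. The first assertion follows from the exact homology sequence.

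Let $(a,b)\in M$. There is exactly one $a'\in K'$ such that the second component of $(a,b)+D(a',0)$ lies in $L$, namely $a'=sb$. After that there is exactly one element of $K'\oplus0$ whose addition moves the first component into $K$. Hence $M=G\oplus(K\oplus L)$, and the projection to $K\oplus L$ is
$$(a,b)\mapsto\big(p(a+\nabla sb)\ ,\ qb\big)\ .$$
We use it to identify $F$ with $K\oplus L$, which is free of rank $2(2^m-\rho)$. By (\ref{curv}) the operator $\nabla$ preserves $K$. For $a\in K$ and $b\in L$ we therefore obtain from (\ref{defD})
\begin{equation}\label{defDF}
D_F(a,b)=\big(\nabla a+t^2pb-p\nabla s\nabla b\ ,\ -q\nabla b\big)\ .
\end{equation}
The second component does not depend on $a$. Since $\nabla$ raises the exterior degree and $q$ preserves it, we have for every $k$
$$D_F(K^{\ge k}\oplus 0)\subset K^{\ge k+1}\oplus0\ ,\qquad D_F(K\oplus L^{\ge k})\subset K\oplus L^{\ge k+1}\ .$$
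Consequently
$$0\subset K^{\ge m}\subset\dots\subset K^{\ge0}=K\subset K\oplus L^{\ge m}\subset\dots\subset K\oplus L^{\ge0}=F$$
is a finite free flag.

Each term of (\ref{defDF}) contains $\nabla$ or $t^2$, so that $D_F(F)\subset JF$. A basis element of the first non-zero step of the flag is a cycle. It does not lie in $JF$, since $J\ne R$. Hence it is not a boundary.
\hB

\subsubsection{}

We now prove Theorem \ref{main}. Put $m:=d-1$ and let $x_1,\dots,x_m,t$ be a system of parameters of $R$. By Lemma \ref{bigmod} and Proposition \ref{small}, the finitely generated module $H(F)$ is non-zero and is annihilated by a power of $J$. It therefore has finite length. The rank of $F$ is
$$2^d-2^{d-4}=\frac{15}{16}\,2^d\quad\mbox{if } g=2\ ,\qquad 2^d-2^{d-3}=\frac78\,2^d\quad\mbox{if } g=3\ .$$
If $R$ is Cohen--Macaulay, then $x_1,\dots,x_m,t^2$ is a regular sequence, and the third part of Lemma \ref{bigmod} identifies the homology.
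\hB

\subsubsection{}

For Corollary \ref{graded} we apply the construction to $S=k[x_1,\dots,x_{d-1},t]$. We give all monomials in the $e_i$ degree $0$ in the first summand of $M$, and degree $-1$ in the second. By (\ref{defD}) the operator $D$ is then homogeneous of degree $-1$, and $G$ is a graded submodule. So $F$ is graded free and $D_F$ has degree $-1$. Its homology is non-zero, finitely generated and annihilated by a power of the ideal of the variables.
\hB

\subsubsection{}

In characteristic $2$ we have $\omega^2=0$, and nothing cancels. This is in accordance with \cite{VdB}. Note also that $\xi$ is odd while $t\mu$ is even. For this reason there is no conflict with Walker's theorem on free resolutions \cite{Walker}, whose proof uses Euler characteristics.

\section{The rate of growth}\label{sec3}

\subsection{Complexes from nilpotent Lie algebras}

\subsubsection{}

For a finite-dimensional Lie algebra $\fg$ over $\Q$ we write $h(\fg):=\dim_\Q H^*(\fg;\Q)$.

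\begin{lem}\label{lie}
Let $\fg$ be nilpotent with $\dim\fg/[\fg,\fg]=d$. Over every $d$-dimensional noetherian local ring $R$ containing $\Q$ there is a finite free complex of rank $h(\fg)$ with non-zero homology of finite length.
\end{lem}
\proof
Let $(\Lambda\fg^*,d_\fg)$ be the Chevalley--Eilenberg complex. Choose a basis $e_1,\dots,e_d$ of the closed one-forms, and $X_1,\dots,X_d\in\fg$ with $e_i(X_j)=\delta_{ij}$. Let $x_1,\dots,x_d$ be a system of parameters of $R$. Since the $e_i$ are closed,
$$D:=d_\fg+\sum_{i=1}^d x_ie_i$$
is a differential of degree one on $R\otimes\Lambda\fg^*$. By Cartan's formula we have
$$D\iota_{X_i}+\iota_{X_i}D=x_i+\mathcal L_{X_i}\ .$$
The Lie derivative $\mathcal L_{X_i}$ is nilpotent because $\fg$ is nilpotent. By Lemma \ref{homotopy} the homology has finite length.

Over a local ring, a finite free complex is the sum of a contractible complex and a minimal one, which we call $F$. The reduction of $D$ modulo the maximal ideal is $d_\fg$. Hence $\rank F=h(\fg)>0$. A non-zero minimal finite free complex has non-zero homology by Nakayama's lemma.
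\hB

\subsubsection{}

For a finite set $S\subset\Z$ we put
$$\Delta(S):=\prod_{i<j,\ i,j\in S}(j-i)\ ,\qquad \delta(S):=\frac{\Delta(S)}{\Delta(\{1,\dots,|S|\})}\ .$$
Given $n=n_1+\dots+n_k$, let $\fn(n_1,\dots,n_k)$ be the Lie algebra of strictly block upper triangular matrices with these block sizes.

By Kostant's theorem \cite{Kostant}, its cohomology is a sum of irreducible representations of $\prod_i GL_{n_i}$. There is one summand for each ordered partition $\{1,\dots,n\}=S_1\sqcup\dots\sqcup S_k$ with $|S_i|=n_i$. Up to duality, its highest weight is obtained by listing $S_1,\dots,S_k$, each in decreasing order, and subtracting $(n,n-1,\dots,1)$. Weyl's dimension formula thus gives
\begin{equation}\label{kostant}
h\big(\fn(n_1,\dots,n_k)\big)=\sum_{(S_1,\dots,S_k)}\delta(S_1)\cdots\delta(S_k)\ .
\end{equation}
For $k=2$ the Lie algebra is abelian of dimension $n_1n_2$. Hence for every $S\subset\{1,\dots,n\}$ with complement $S^c$ we have
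\begin{equation}\label{twoblocks}
\delta(S)\,\delta(S^c)\le 2^{|S|\,|S^c|}\ .
\end{equation}

\subsection{Calculation for three blocks}

\subsubsection{}

For real functions $f,f'\in L^2[0,1]$ we define
$$I(f,f'):=\int_0^1\!\!\int_0^1\Big(\log|x-y|+\frac32\Big)f(x)f'(y)\,dx\,dy\ ,\qquad I(f):=I(f,f)\ .$$
We need three properties of this form.
\begin{enumerate}
\item For the indicator function of $[0,\alpha]$ it has the value $\phi(\alpha):=\alpha^2\log\alpha$, where $\phi(0):=0$. In particular $I(1)=0$.
\item If $f$ is bounded and $\int f=0$, then $I(f)\le0$. This is the positivity of the logarithmic energy of signed measures of total mass zero \cite[Lemma I.1.8]{ST}.
\item If $f_n\to f$ weakly in $L^2$, then $I(f_n)\to I(f)$. Indeed, the kernel is square integrable and so defines a compact operator.
\end{enumerate}

\subsubsection{}

For $S\subset\{1,\dots,n\}$ let $f_S$ be the indicator function of $\bigcup_{i\in S}[\frac{i-1}n,\frac in)$.

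\begin{lem}\label{discrete}
Uniformly in $S$ we have
$$2\log\delta(S)=n^2\big(I(f_S)-\phi(|S|/n)\big)+O(n\log n)\ .$$
\end{lem}
\proof
Put $\kappa(k):=\int_0^1\int_0^1\log|k+x-y|\,dx\,dy$. Then $\kappa(0)$ is finite, and $\kappa(k)=\log|k|+O(1/|k|)$ for integers $k\neq0$. Hence
\begin{eqnarray*}
n^2I(f_S)&=&\sum_{i,j\in S}\kappa(i-j)+|S|^2\Big(\frac32-\log n\Big)\\
&=&2\log\Delta(S)+|S|^2\Big(\frac32-\log n\Big)+O(n\log n)\ .
\end{eqnarray*}
Now subtract the same formula for the set $\{1,\dots,|S|\}$.
\hB

\subsubsection{}

\begin{lem}\label{two}
Let $u:[0,1]\to[0,1]$ be measurable with $\int u=\alpha$. Then
$$I(u)+I(1-u)\le 2\alpha(1-\alpha)\log2+\phi(\alpha)+\phi(1-\alpha)\ .$$
\end{lem}
\proof
Let $U(x):=\int_0^xu$. The integers $\lfloor nU(i/n)\rfloor$, $0\le i\le n$, increase in steps of $0$ or $1$. Let $S_n$ be the set of those $i$ for which the step from $i-1$ to $i$ equals $1$. The primitives of the functions $f_{S_n}$ converge uniformly to $U$. Since these functions are uniformly bounded, $f_{S_n}\to u$ weakly in $L^2$. We take logarithms in (\ref{twoblocks}) for $S=S_n$, insert Lemma \ref{discrete}, divide by $n^2$ and let $n\to\infty$.
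\hB

\subsubsection{}

The next lemma reduces three blocks to two.

\begin{lem}\label{three}
Let $f,f'$ be bounded with $\int f=\int f'$, and put $u:=\frac34(f+f')$. Then
$$I(f)+I(f')+I(1-f-f')\le\frac43\big(I(u)+I(1-u)\big)\ .$$
\end{lem}
\proof
Since $I(f-f')\le0$ we have
$$I(f)+I(f')=\frac12I(f+f')+\frac12I(f-f')\le\frac89I(u)\ .$$
Using $I(1)=0$ we get
$$I(1-f-f')=\frac{16}9I(u)-\frac83I(1,u)\ ,\qquad I(u)+I(1-u)=2I(u)-2I(1,u)\ .$$
So the left-hand side of the assertion is at most $\frac83I(u)-\frac83I(1,u)$, and this equals the right-hand side.
\hB

\subsubsection{}

Let $\fn_a:=\fn(a,7a,a)$. This Lie algebra is two-step nilpotent, and its abelianization has dimension $14a^2$.

\begin{prop}\label{estimate}
As $a\to\infty$ we have $\log h(\fn_a)\le 14a^2\log c+O(a\log a)$.
\end{prop}
\proof
Put $n:=9a$ and consider one term $\delta(S_1)\delta(S_2)\delta(S_3)$ of (\ref{kostant}). We apply Lemma \ref{three} to $f:=f_{S_1}$ and $f':=f_{S_3}$, for which $1-f-f'=f_{S_2}$. The function $u$ takes values in $[0,1]$ and has integral $\frac16$. By Lemmas \ref{discrete} and \ref{two} we obtain
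$$2\log\big(\delta(S_1)\delta(S_2)\delta(S_3)\big)\le n^2\gamma+O(n\log n)\ ,$$
where
\begin{eqnarray*}
\gamma&:=&\frac43\Big(\frac{10}{36}\log2+\phi\big(\tfrac16\big)+\phi\big(\tfrac56\big)\Big)-2\phi\big(\tfrac19\big)-\phi\big(\tfrac79\big)\\
&=&\frac1{81}\big(24\log3+75\log5-48\log2-49\log7\big)\ =\ \frac{28}{81}\log c\ .
\end{eqnarray*}
Thus $\frac12n^2\gamma=14a^2\log c$. The sum (\ref{kostant}) has at most $3^n$ terms, and this factor is absorbed by the error term.
\hB

\subsubsection{}

We now prove Theorem \ref{growth}. Let $a\ge0$ be the largest integer with $14a^2\le d$. Let $\fg$ be the sum of $\fn_a$ and an abelian Lie algebra of dimension $d-14a^2=O(\sqrt d)$. Then $\dim\fg/[\fg,\fg]=d$. By the K\"unneth formula and Proposition \ref{estimate},
$$\log h(\fg)\le d\log c+O(\sqrt d\log d)\ .$$
Lemma \ref{lie} provides the complex. The last assertion holds since $\log c=0.659067\dots$, while $\log1.933=0.659073\dots$.
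\hB

\subsubsection{}

For Corollary \ref{groups} we pass to group algebras by the method of \cite{IW}. By Proposition \ref{estimate} we can fix $a$ with $h(\fn_a)<1.933^{14a^2}$. The Lie algebra $\fn_a$ is defined over $\Z$, and for all sufficiently large $p$ its cohomology over $\F_p$ also has dimension $h(\fn_a)$.

Write $r=14a^2l+r'$ with $0\le r'<14a^2$. Let $\fg$ be the Lie algebra over $\F_p$ which is the sum of $l$ copies of $\fn_a$ and an abelian algebra of dimension $r'$. For large $r$ we have $0<\dim H^*(\fg;\F_p)<1.933^r$. The Chevalley--Eilenberg complex of $\fg$ is an exterior algebra on closed generators $e_1,\dots,e_r$ and further generators $\eta_j$, whose differentials are two-forms $\omega_j(e_1,\dots,e_r)$.

We identify the group algebra with $A:=\F_p[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$. Let $B:=\Lambda_A(T_1,\dots,T_r)$ with $dT_i=y_i$ be its Koszul complex. By the K\"unneth formula, $H(B)$ is the exterior algebra over $\F_p$ on the classes of the cycles $z_i:=y_i^{p-1}T_i$. We adjoin to $B$ exterior variables $\eta_j$ of homological degree $3$ with $d\eta_j:=\omega_j(z_1,\dots,z_r)$. This gives a finite free complex over $A$.

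The assignment $e_i\mapsto z_i$, $\eta_j\mapsto\eta_j$ maps the regraded Chevalley--Eilenberg complex to it. Filter both sides by the number of factors $\eta_j$. The map is a quasi-isomorphism on the graded pieces, and hence a quasi-isomorphism.
\hB

\subsubsection{}\label{barrier}

Finally we show that other two-step nilpotent Lie algebras cannot do much better. The argument is the Euler characteristic estimate of Deninger and Singhof \cite{DS}. Let $\fg$ be two-step nilpotent, with $\dim\fg/[\fg,\fg]=d$ and $\dim[\fg,\fg]=d'$. Give $[\fg,\fg]$ weight $2$ and a complement weight $1$. The weighted Euler characteristic of $H^*(\fg;\Q)$ is $(1-z)^d(1-z^2)^{d'}$, and on the unit circle its absolute value is at most $h(\fg)$. For $z=e^{5\pi i/6}$ we have $|1-z^2|=1$. Therefore
$$h(\fg)\ge\Big(2\cos\frac\pi{12}\Big)^d=(1.93185\dots)^d\ .$$

\end{document}
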